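\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\tZ}{\mathsf{Z}}
\newcommand{\tQ}{\mathsf{Q}}
\newcommand{\tU}{\mathsf{U}}
\newcommand{\ind}{\downarrow}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title[Random automorphisms of linear orders and hypergraphs]{Random automorphisms of linear orders and of the random hypergraph}
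\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Darji, Elekes, Kalina, Kiss and Vidny\'anszky determined the non-Haar null conjugacy classes of $\aut(\Q,<)$ and asked for a model theoretic characterisation valid for general structures. We extend their theorem to every countable coloured linear order. We then show that no characterisation in $L_{\omega_1\omega}$ exists in general: the automorphisms of the random $3$-uniform hypergraph whose conjugacy class is not Haar null form a set that is not even coanalytic. On the positive side, one construction yields a non-Haar null class for every homogeneous relational structure with a stationary weak independence relation.
\end{abstract}

\maketitle

\section{Introduction}

A conjugacy class of a Polish group can be large in the sense of category or in the sense of measure. For automorphism groups of countable structures the first notion is well understood. Truss \cite{Truss} found a co-meagre class in $\aut(\Q,<)$, and Kechris and Rosendal \cite{KR} reduced the existence of such a class to amalgamation properties of finite partial automorphisms. These groups are rarely locally compact, so the second notion requires a substitute for Haar measure.

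\begin{definition}[Christensen \cite{Chr}]
A subset of a Polish group $G$ is \emph{Haar null} if it is contained in a Borel set $E$ for which some Borel probability measure on $G$ vanishes on all translates $aEb$ with $a,b\in G$.
\end{definition}

Dougherty and Mycielski \cite{DM} found the non-Haar null conjugacy classes of $S_\infty$. Darji, Elekes, Kalina, Kiss and Vidny\'anszky studied the orbits of random elements of its closed subgroups \cite{auto}, and found the non-Haar null classes for the rational order \cite{autQ} and for the random graph \cite{autR}. Their two arguments have little in common, which led them to the following problem.

\begin{question}[\cite{autQ,autR}]\label{q:main}
Can the two proofs be unified? Can the size of a conjugacy class be characterised by model theoretic conditions?
\end{question}

We prove three results. First, we extend the main theorem of \cite{autQ} from $\Q$ to all countable coloured linear orders, with no homogeneity assumption. We determine which classes are not Haar null, which contain a translate of every compact set, and for which orders the Haar null classes have Haar null union (Theorems \ref{t:main} and \ref{t:union}). The fixed-point free case of the theorem for $\Q$ is used in the proof.

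Second, we answer the second part of Question \ref{q:main} in the negative, if a model theoretic condition on an automorphism $f$ of $M$ means one that can be expressed in $L_{\omega_1\omega}$ about $(M,f)$. The characterisations in \cite{DM,autQ,autR} are all of this kind. There is none for the random $3$-uniform hypergraph (Theorem \ref{t:hyper}). We do not know whether the set in question is analytic, so conditions that quantify over expansions of the structure are not excluded.

Third, we give a common proof, for $\Q$, the random graph and many other structures, that some class contains a translate of every compact set (Theorem \ref{t:swir}). This answers the first part of Question \ref{q:main} only as far as the existence of large classes is concerned.

Section \ref{s:prel} contains the background. The three results are proved in Sections \ref{s:chains}, \ref{s:hyper} and \ref{s:swir}, which are independent of each other.

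\section{Preliminaries and notations}\label{s:prel}

Our reference for descriptive set theory is \cite{Kechris}. Automorphism groups carry the topology of pointwise convergence, and $G_{(A)}$ is the pointwise stabiliser of $A$. If $\K$ is compact and $A$ is finite, then $\K(A)=\bigcup_{h\in\K}h(A)$ and $\K^{-1}(A)$ are finite.

A set is a \emph{compact catcher} if it contains a two-sided translate of every compact set. It is a \emph{compact biter} if it contains a two-sided translate of some non-empty relatively open part of every non-empty compact set. The Haar null sets form a $\sigma$-ideal containing no compact biter (see \cite{auto}). Conjugacy classes are Borel. For a conjugacy invariant set, left, right and two-sided translates are the same.

The \emph{orbitals} of a group of order automorphisms are the convex hulls of its orbits. The orbitals of $f$ are those of $\langle f\rangle$, and such an orbital has \emph{parity} $1$, $-1$ or $0$ according to whether $f$ moves its points up, down or not at all. We call $f$ \emph{alternating} if between any two distinct orbitals of the same non-zero parity there is one of a different parity.

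\begin{theorem}[\cite{autQ}]\label{t:Q}
The class of $f\in\aut(\Q,<)$ is non-Haar null if and only if $f$ is alternating and has finitely many fixed points. Such a class is a compact biter, and it is a compact catcher if $f$ has no fixed point. The union of the other classes is Haar null.
\end{theorem}

\begin{theorem}[Christensen; see {\cite[Section 2.1]{autQ}}]\label{t:chr}
Let $E$ and $F$ be conjugacy invariant subsets of a Polish group with $1\in\overline F$. If $E$ is the union of Borel sets $E_n$ $(n\in\omega)$ with $F\cap E_n^{-1}E_n=\emptyset$, then $E$ is Haar null.
\end{theorem}

If a continuous homomorphism has a continuous section, then preimages of Haar null sets are Haar null, as one sees by pushing a witness measure along the section. We also need to pass from open subgroups to the whole group.

\begin{lemma}\label{l:open}
Let $H$ be an open subgroup of a Polish group $G$. Every Haar null subset of $H$ is Haar null in $G$. In particular, if $f\in H$ has a Haar null class in $H$, then it has a Haar null class in $G$.
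\end{lemma}

\begin{proof}
Let $E$ be Borel and Haar null in $H$. Say that $\nu$ \emph{works for} the coset $aH$ if $\nu(a'Eb)=0$ for all $a'\in aH$ and $b\in G$. Each such set $a'Eb$ either misses $aHa^{-1}$ or is a two-sided translate of $aEa^{-1}$ in that group. So a witness for $aEa^{-1}$ in $aHa^{-1}$ works for $aH$. By restricting and translating it, we can make its support compact and arbitrarily close to $1$. For finitely many cosets $a_iH$, a convolution of such measures supported in $\bigcap_i a_iHa_i^{-1}$ works for all of them.

List all cosets as $a_nH$. Recursively choose compactly supported measures $\nu_n$ such that $\nu_n$ works for the finitely many cosets $u^{-1}a_nH$, where $u$ ranges over the support of $\nu_0*\dots*\nu_{n-1}$. Take the supports so close to $1$ that the product $k_0k_1\cdots$ of independent elements with laws $\nu_n$ converges. For $a\in a_nH$, conditioning on all $k_m$ with $m\ne n$ shows that the product lies in $aEb$ with probability $0$.

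Finally, the class of $f$ in $G$ is a countable union of conjugates of its class in $H$.
\end{proof}

\section{Characterisation of the non-Haar null conjugacy classes for linear orders}\label{s:chains}

A \emph{chain} is a non-empty countable linear order whose points are coloured. Isomorphisms preserve colours, and one colour is allowed. Throughout this section $L$ is a chain and $G=\aut(L)$. For a convex set $J\subset L$ we regard $\aut(J)$ as a subgroup of $G$, acting trivially outside $J$.

A \emph{cut} is an initial segment of $L$. The cuts are ordered by inclusion and form a compact subset of $2^L$. A cut is \emph{interior} to a convex set $J$ if it contains some but not all points of $J$. The \emph{end cuts} of $J$ are $\{x:x<J\}$ and its union with $J$.

\begin{definition}
A cut is \emph{definable} if it is fixed by $G_{(A)}$ for some finite $A$. Two points belong to the same \emph{piece} of $f\in G$ if no definable cut fixed by $f$ separates them.
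\end{definition}

The pieces are convex and $f$-invariant. A \emph{congruence} of a chain $J$ is an $\aut(J)$-invariant equivalence relation with convex classes, called \emph{blocks}. A block is \emph{bounded} if $J$ has points on both sides of it.

\begin{definition}
A chain $J$ is \emph{connected} if $|J|>1$ and $\aut(J)$ fixes no interior cut. A connected chain has
\begin{itemize}
\item \emph{type $\tZ$} if the blocks of some congruence are ordered like $\Z$ and form one orbit;
\item \emph{type $\tQ$} if the blocks of some congruence are ordered like $\Q$ and every orbit of blocks is dense;
\item \emph{type $\tU$} if every finite subset lies in a bounded block of some congruence.
\end{itemize}
\end{definition}

The following two theorems are our main results on chains.

\begin{theorem}\label{t:main}
The conjugacy class of $f\in\aut(L)$ is non-Haar null if and only if
\begin{enumerate}
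\item\label{c:fin} for some finite $A$, the group $G_{(A)}$ fixes every definable cut fixed by $f$,
\item\label{c:alt} the restriction of $f$ to each of its pieces is alternating,
\item\label{c:Z} only finitely many pieces of $f$ have type $\tZ$.
\end{enumerate}
Every such class is a compact biter. It is a compact catcher if and only if \eqref{c:fin} holds with $A=\emptyset$ and no piece has type $\tZ$.
\end{theorem}

\begin{theorem}\label{t:union}
If for every finite $A$ only finitely many orbitals of $G_{(A)}$ have type $\tZ$ or $\tU$, then the union of the Haar null conjugacy classes is Haar null. Otherwise this union contains an open subgroup.
\end{theorem}

In $\Q$ the non-trivial definable cuts are those adjacent to a point, and the types $\tZ$ and $\tU$ do not occur, so we recover Theorem \ref{t:Q}. The first alternative of Theorem \ref{t:union} holds for every $\aleph_0$-categorical chain, since then each $G_{(A)}$ has finitely many orbits.

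\subsection{Connected chains}

The first lemma adapts the usual minimal set argument for groups acting on the line (see \cite{Navas}); compare also the theory of primitive components in \cite{Glass}.

\begin{lemma}\label{l:types}
Every connected chain $J$ has type $\tZ$, $\tQ$ or $\tU$.
\end{lemma}

\begin{proof}
We work in the space of interior cuts. A non-empty closed invariant set $\Lambda$ has union $J$ and empty intersection. Hence not being separated by $\Lambda$ is a congruence with bounded blocks, and their end cuts belong to $\Lambda$. If $J$ does not have type $\tU$, there are $x<y$ such that every such $\Lambda$ meets the compact set of cuts separating $x$ from $y$. By Zorn's lemma we can then take $\Lambda$ minimal, so that every orbit in $\Lambda$ is dense in $\Lambda$.

If two blocks are adjacent, the cut between them is isolated in $\Lambda$. By minimality $\Lambda$ is then a single discrete orbit, and $J$ has type $\tZ$. Otherwise the blocks are ordered like $\Q$. The cuts separating two given blocks form a non-empty open subset of $\Lambda$, which meets the orbit of the right end cut of any block. So $J$ has type $\tQ$.
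\end{proof}

For each chain of type $\tZ$ or $\tQ$ we fix a witnessing congruence. In type $\tZ$ the action on blocks gives a continuous surjective homomorphism $\aut(J)\to\Z$, the \emph{translation number}. In type $\tQ$ let $J^*$ be the chain of blocks, coloured by isomorphism type. The natural homomorphism $\aut(J)\to\aut(J^*)$ has a continuous section. Every colour is dense in $J^*$, so by back-and-forth every non-empty convex subset of $J^*$ without endpoints is isomorphic to $J^*$.

We use two standard constructions \cite{Glass}. The group $G$ is closed under pointwise maxima $\vee$ and minima $\wedge$, and two automorphisms that send a cut to the same cut can be glued along it.

\begin{lemma}\label{l:patch}
Let $J\subset L$ be convex and connected, and let $g\in G$.
\begin{enumerate}[label=(\alph*)]
\item If $c$ and $gc$ are interior to $J$, then $gc=wc$ for some $w\in\aut(J)$.
\item If $J$ has type $\tU$, then $gJ=J$ or $gJ\cap J=\emptyset$.
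\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume $c\subset gc$. Choose $k\in\aut(J)$ with $gc\subset kc$, and put $w=(g\wedge k)\vee\id$.

(b) Otherwise, by symmetry, we may assume that the left end cut of $gJ$ is interior to $J$. If $gJ\subset J$, then $(g\vee\id)J$ is a proper final segment of $J$. If not, some element of $\aut(gJ)$ maps $J$ onto a proper initial segment of $J$. In both cases $J$ has a connected proper initial or final segment $I$. Take a bounded block $B$ of $J$ meeting both $I$ and $J\setminus I$. The group $\aut(I)$ fixes a point of $B$, so it preserves $B\cap I$. This contradicts the connectedness of $I$.
\end{proof}

\begin{lemma}\label{l:typeQ}
Let $J$ have type $\tQ$. Among the automorphisms of $J$ that fix no block, the non-alternating ones form a Haar null set, and the class of each alternating one is a compact catcher.
\end{lemma}

\begin{proof}
Identify $J^*$ with a densely coloured copy of $\Q$, and extend its automorphisms to $\R$.

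The first statement follows the argument of \cite{autQ}. For rationals $p<q$ let $E_{p,q}$ consist of those $f\in\aut(J^*)$ that move every rational of $[p,q]$ up and fix some real in $(p,q)$. Let $F$ consist of those that move every irrational up. We have $\id\in\overline F$, since every open interval of $J^*$ is isomorphic to a sum of $\Z$ many copies of $J^*$, which can be shifted. Suppose that $f,fk\in E_{p,q}$ and $k\in F$. A fixed point $\alpha\in(p,q)$ of $fk$ then satisfies $\alpha=fk(\alpha)>f(\alpha)\ge\alpha$, which is absurd. By Theorem \ref{t:chr} the set $E=\bigcup E_{p,q}$ is Haar null. The non-alternating automorphisms in question are mapped into $E\cup E^{-1}$.

Now let $f$ be alternating and fix no block. Let $\K\subset\aut(J)$ be compact, and denote images in $\aut(J^*)$ by stars. Theorem \ref{t:Q} gives $g\in\aut(\Q,<)$, possibly not colour preserving, such that each $g^{-1}h^*$ $(h\in\K)$ is conjugate to $f^*$ in $\aut(\Q,<)$. The set
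\[Z=\{\alpha\in\R: g(\alpha)=h^*(\alpha)\text{ for some }h\in\K\}\]
is closed and contains no rational. By compactness of $\K$, its complement is a union of non-overlapping closed intervals $I$ with irrational endpoints such that $g(I)\cap h^*(I)=\emptyset$ for all $h\in\K$. On each $I\cap\Q$ replace $g$ by a colour preserving isomorphism onto $g(I)\cap\Q$. This does not change the sign of $h^*(\alpha)-g(\alpha)$ for any real $\alpha$, so the orbitals of $g^{-1}h^*$ and their parities are unchanged.

Lift the new $g$ to $\aut(J)$, and let $f'=g^{-1}h$ with $h\in\K$. There is an order and parity preserving bijection between the orbitals of $f$ and of $f'$. In corresponding orbitals choose isomorphic blocks $B$ and $B'$. The half-open segments from $B$ to $fB$ and from $B'$ to $f'B'$ are isomorphic fundamental domains. Extending these isomorphisms equivariantly conjugates $f$ to $f'$.
\end{proof}

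The next lemma provides the random choices in our witness measure.

\begin{lemma}\label{l:hits}
Let $J\subset L$ be convex and connected, $x\in J$, $N\ge1$, and let $X$ be a finite union of $G$-orbits of cuts. Let $D$ be the set of interior cuts of $J$ that are fixed by $\aut(J)_{(x)}$ and, if $J$ has type $\tU$, belong to $X$. There are $k_1,\dots,k_N\in\aut(J)$ such that for every $g\in G$ there is at most one $i$ with $k_ic=gc$ for some $c\in D$.
\end{lemma}

\begin{proof}
Suppose that $k_ic=gc$ and $k_jc'=gc'$, where $c\subset c'$ belong to $D$. Let $w$ equal $k_i$ on $c$, $g$ on $c'\setminus c$, and $k_j$ outside $c'$. Then $w\in\aut(J)$. In type $\tZ$ this forces $k_i$ and $k_j$ to have the same translation number, so it suffices to choose these numbers distinct.

In the other types we find a bounded block $B\ni x$ such that $D$ lies between the end cuts of $B$, inclusive. In type $\tQ$ the block of $x$ works, because the parts of $J$ below and above it are connected. In type $\tU$, from each orbit in $X$ that has a cut interior to $J$ pick such a cut $d$, and pick $u\in\aut(J)$ with $ud\ne d$. Let $B\ni x$ be a bounded block to which all these $d$ and $ud$ are interior. Then $uB=B$, so $\aut(B)$ moves $d$. By Lemma \ref{l:patch}(a), each cut of $X$ interior to $J$ is moved by $\aut(B')$ for some $\aut(J)$-translate $B'$ of $B$. If $B'\ne B$ then $\aut(B')$ fixes $x$. Hence the cuts in $D$ are interior to $B$.

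Choose the $k_i$ so that at least two blocks lie between any two of the $k_iB$. Since $wc=k_ic$ and $wc'=k_jc'$, the block $wB$ is equal or adjacent to each of $k_iB$ and $k_jB$. Thus $i=j$.
\end{proof}

\subsection{A random automorphism}

Let $A$ be finite. An orbital $J$ of $G_{(A)}$ with more than one point is connected and misses $A$, so $\aut(J)\le G_{(A)}$. For a tuple $a=(a_0,\dots,a_n)$ let $J(a)$ be the orbital of $a_n$ under $G_{(a_0,\dots,a_{n-1})}$. Call a cut \emph{new at $a$} if it is fixed by $G_{(a_0,\dots,a_n)}$ but not by $G_{(a_0,\dots,a_{n-1})}$. Such a cut is interior to $J(a)$ and is fixed by $\aut(J(a))_{(a_n)}$.

A \emph{guard} assigns to each tuple $a$ a finite union $X(a)$ of $G$-orbits of cuts, depending only on the $G$-orbit of $a$. A cut that is new at $a$ is \emph{guarded} if it belongs to $X(a)$ or $J(a)$ does not have type $\tU$. The following is a variant of the random back-and-forth of \cite{DM,auto}.

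\begin{proposition}\label{p:random}
For every guard there are a random element $h\in G$ with compactly supported law and a random sequence $a_0,a_1,\dots$ listing $L$ with the following property. For all $g\in G$ and $n\in\omega$, the probability that $g^{-1}h$ fixes a guarded cut new at $(a_0,\dots,a_n)$ is at most $2^{-n-2}$.
\end{proposition}

\begin{proof}
Write $L=\{x_m:m\in\omega\}$ and put $h_{-1}=\id$. At step $n=2m$ let $a_n=x_m$ and $a=(a_0,\dots,a_n)$. Apply Lemma \ref{l:hits} to $J(a)$, $x_m$, $N=2^{n+2}$ and $X(a)$, choose $i$ uniformly, and put $h_n=h_{n-1}k_i$. At step $n=2m+1$ do the same for the tuple $b=(h_{n-1}a_0,\dots,h_{n-1}a_{n-1},x_m)$, but put $h_n=k_i^{-1}h_{n-1}$ and $a_n=h_n^{-1}x_m$. If the orbital is a singleton, there are no new cuts and we use $k_i=\id$.

The $h_n$ converge to some $h\in G$ that depends continuously on the choices and agrees with $h_n$ on $a_0,\dots,a_n$. At an even step the event in question implies that $k_i$ and $h_{n-1}^{-1}g$ agree on a cut of the set $D$ of Lemma \ref{l:hits}. At an odd step the same holds for $k_i$ and $h_{n-1}g^{-1}$. So its conditional probability is at most $1/N$.
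\end{proof}

We say ``new at step $n$'' for ``new at $(a_0,\dots,a_n)$'', and write $J_n=J(a_0,\dots,a_n)$. Every definable cut not fixed by $G$ is new at exactly one step. By the Borel--Cantelli lemma, for each $g$ the element $f'=g^{-1}h$ almost surely satisfies
\begin{equation}\label{e:bc}
\text{there is $n_0$ such that $f'$ fixes no guarded cut new at a step $n\ge n_0$.}\tag{$\dagger$}
\end{equation}
If such an $f'$ fixes any cut new at a step $n\ge n_0$, then $J_n$ has type $\tU$, and $f'J_n=J_n$ by Lemma \ref{l:patch}(b).

\begin{corollary}\label{c:half}
If $f$ fixes a definable cut $c$ that is not fixed by $G$, then some compactly supported probability measure gives mass at most $1/2$ to every translate of the class of $f$.
\end{corollary}

\begin{proof}
Use the constant guard $Gc$ and sum the bounds in Proposition \ref{p:random}.
\end{proof}

\begin{lemma}\label{l:many}
Suppose that $f$ preserves each of infinitely many pairwise disjoint convex sets $I_m$ of type $\tZ$ or $\tU$, and that the group $H$ of all automorphisms preserving each $I_m$ is open. Then the class of $f$ is Haar null.
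\end{lemma}

\begin{proof}
Each $\aut(I_m)$ carries a probability measure giving mass at most $1/2$ to all translates of the class of $f|_{I_m}$. In type $\tZ$, use two elements with different translation numbers. In type $\tU$, the map $f$ preserves a bounded block containing some $x$ and $f(x)$, so Corollary \ref{c:half} applies to the chain $I_m$. The product measure shows that the class of $f$ in $H$ is Haar null. Now use Lemma \ref{l:open}.
\end{proof}

\begin{proposition}\label{p:fin}
If the class $\cC$ of $f$ is not Haar null, then $f$ satisfies \eqref{c:fin}.
\end{proposition}

\begin{proof}
For any guard there is $g$ such that $g^{-1}h\in\cC$ with positive probability. So some outcome gives an $f'\in\cC$ satisfying \eqref{e:bc}. We use this twice.

Let $J$ be a convex set of type $\tU$ with definable end cuts. Take the union of the orbits of these two cuts as a constant guard. By \eqref{e:bc} a single open subgroup preserves all $f'$-invariant translates of $J$, and by conjugacy the same holds for $f$. By Lemmas \ref{l:patch}(b) and \ref{l:many}, only finitely many translates of $J$ are $f$-invariant. In each of them $f$ preserves a bounded block, and so fixes a definable interior cut. Let $Y(J)$ be the union of the $G$-orbits of these finitely many cuts, with the same choice for all translates of $J$. Then every element of $\cC$ that preserves $J$ fixes a cut of $Y(J)$ interior to $J$.

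Now let $X(a_0,\dots,a_n)$ be the union of the sets $Y(J_m)$ over all $m\le n$ such that $J_m$ has type $\tU$. Take $f'\in\cC$ satisfying \eqref{e:bc} for this guard. Suppose that $f'$ fixes a cut new at a step $n\ge n_0$. Then $J_n$ has type $\tU$ and is $f'$-invariant, so $f'$ fixes some $d\in Y(J_n)$ interior to $J_n$. As $J_n$ is connected, $d$ is new at step $n$ or later, and there it is guarded. This contradicts \eqref{e:bc}. Hence $f'$ satisfies \eqref{c:fin} with $A=\{a_0,\dots,a_{n_0}\}$, and so $f$ satisfies \eqref{c:fin}.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Proposition \ref{p:fin} we may assume \eqref{c:fin}. Then the group $H=\prod_P\aut(P)$, where $P$ ranges over the pieces of $f$, is open. So a cut that is definable in the chain $P$ is definable in $L$, and $f$ fixes no such cut interior to $P$. It follows that a piece with more than one point is connected and that $f$ preserves none of its bounded blocks. By Lemma \ref{l:types} there are two possibilities for such a piece.
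\begin{itemize}
\item $P$ has type $\tQ$ and $f$ fixes no block.
\item $P$ has type $\tZ$ and $f|_P$ has translation number $t\ne0$. Then $P$ is a single orbital. All elements with translation number $t$ are conjugate, since $|t|$ consecutive blocks form a common fundamental domain.
\end{itemize}

If \eqref{c:alt} fails, the class of $f$ is Haar null by Lemmas \ref{l:typeQ} and \ref{l:open}. If \eqref{c:Z} fails, it is Haar null by Lemma \ref{l:many}.

Suppose that both hold. The elements of $H$ with translation number $0$ on all pieces of type $\tZ$ form an open subgroup $H_0$. Let $\K\subset H_0$ be compact. For each piece $P$ there is $g_P\in\aut(P)$ such that $g_P\circ h|_P$ is conjugate to $f|_P$ for all $h\in\K$: take $f|_P$ in type $\tZ$, and use Lemma \ref{l:typeQ} in type $\tQ$. Then $g=\bigcup_Pg_P$ translates $\K$ into the class of $f$. Every non-empty compact set has a non-empty relatively clopen part in a coset of $H_0$, so the class is a compact biter.

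If \eqref{c:fin} holds with $A=\emptyset$ and no piece has type $\tZ$, then $H_0=G$, so the class is a compact catcher. Conversely, if it is a compact catcher, then \eqref{c:fin} holds with $A=\emptyset$ by Corollary \ref{c:half}, and thus $H=G$. A piece of type $\tZ$ would give a homomorphism of $G$ onto $\Z$. Two elements with different images could not be translated into one class.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:union}]
If $G_{(A)}$ has infinitely many orbitals of type $\tZ$ or $\tU$, all its elements have Haar null classes by Lemma \ref{l:many}. Assume that this happens for no finite $A$.

The set of $f$ violating \eqref{c:fin} is conjugacy invariant. It is Borel, because for each $A$ the definable cuts not fixed by $G_{(A)}$ form a $\sigma$-compact set. Let $X(a)$ be the union of the orbits of the end cuts of the type $\tU$ orbitals of $G_{(a)}$. To see that our set is Haar null, it suffices to show that for this guard \eqref{e:bc} implies \eqref{c:fin}.

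Suppose that $f'$ fixes a cut new at a step $n\ge n_0$, so that $J_n$ has type $\tU$ and is $f'$-invariant. Let $m$ be least such that $J_n$ is an orbital of $G_{(a_0,\dots,a_{m-1})}$. If $m>0$, then $J_n\subsetneq J_{m-1}$, and an end cut of $J_n$ is new and guarded at step $m-1$. Hence $m\le n_0$, which leaves finitely many possibilities for $J_n$. Different $n$ give different sets, because $J_n$ contains $a_n$ and no earlier term. So $f'$ fixes new cuts at only finitely many steps, and \eqref{c:fin} holds.

Now let $f$ satisfy \eqref{c:fin} with the set $A$. Every piece missing $A$ is an orbital of $G_{(A)}$, so \eqref{c:Z} holds. If \eqref{c:alt} fails, it fails on a piece $P$ of type $\tQ$. Enlarge $A$ so that it meets $P$. The parts of $P$ below and above all blocks meeting $A$ are orbitals of $G_{(A)}$, and $P$ is their convex hull. So only countably many sets $P$ arise in this way, and each has an open stabiliser. For each of them the corresponding automorphisms $f$ form a Haar null set, by Lemmas \ref{l:typeQ} and \ref{l:open}.
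\end{proof}

\section{The non-Haar null conjugacy classes for the random hypergraph}\label{s:hyper}

In a $3$-uniform hypergraph, a vertex $v\notin A$ \emph{realises} a graph $\Gamma$ over $A$ if, for distinct $a,b\in A$, the triple $\{a,b,v\}$ is an edge exactly when $\{a,b\}\in\Gamma$. The \emph{random hypergraph} $\HH$ is the unique countable one in which every graph over every finite set is realised. Its vertex set is denoted by $V$.

\begin{theorem}\label{t:hyper}
There is a continuous map $T\mapsto f_T$ from the space of trees on $\omega$ to $\aut(\HH)$ such that the conjugacy class of $f_T$ is a compact catcher if $T$ has an infinite branch, and is Haar null otherwise.
\end{theorem}

The trees with an infinite branch form a complete analytic set, whereas a sentence of $L_{\omega_1\omega}$ defines a Borel set \cite[27.1 and 16.7]{Kechris}. This gives the following.

\begin{corollary}
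The set of those $f\in\aut(\HH)$ whose class is not Haar null is not coanalytic. In particular, it is not defined by any $L_{\omega_1\omega}$ sentence about $(\HH,f)$.
\end{corollary}

The vertices and edges of $\HH$, ordered by membership, form a partial order with the same automorphism group. So the corollary also holds for a countable partial order.

\subsection{Translating compact sets}

The first lemma is the hypergraph version of the Splitting Lemma of \cite{autR}, with the same idea of proof.

\begin{lemma}\label{l:split}
Let a compact set $\K\subset\aut(\HH)$ be partitioned into finitely many clopen \emph{cells}. Every graph over a finite set $A$ is realised by infinitely many $v$ such that $h(v)$ determines the cell of $h\in\K$. The same holds with $h^{-1}(v)$ in place of $h(v)$.
\end{lemma}

\begin{proof}
Take a finite $B$ such that $h|_B$ determines the cell. For each $a\in B$ and distinct $b_1,b_2\in\K(a)$, choose a pair $e$ of further vertices that forms an edge with $b_1$ but not with $b_2$. Do this so that the finite sets $\K^{-1}(e)$ miss $A$ and each other. If $h(a)=b_1$ and $k(a)=b_2$, then $h^{-1}(e)\ne k^{-1}(e)$, as only the first forms an edge with $a$. So we may additionally require $v$ to form an edge with all such $h^{-1}(e)$ and with no such $k^{-1}(e)$. Then $h(v)\ne k(v)$. For the last statement consider $\K^{-1}$.
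\end{proof}

For a set $S$ of vertices, call a triple \emph{$S$-regular} if it is an edge exactly when it has an odd number of vertices in $S$.

\begin{proposition}\label{p:catch}
Let $f\in\aut(\HH)$ have no finite orbits, and let $S\subset V$. Suppose that for every finite $A$, every graph $\Gamma$ over $A$ and all $\varepsilon_0,\varepsilon_1\in\{0,1\}$, some $z$ realising $\Gamma$ has the following properties: its $f$-orbit misses $A$, $1_S(z)=\varepsilon_0$, $1_S(fz)=\varepsilon_1$, and $\{z,fz,a\}$ is $S$-regular for all $a\in A$. Then the class of $f$ is a compact catcher.
\end{proposition}

\begin{proof}
Given a non-empty compact $\K$, we construct automorphisms $g$ and $\phi_h$ with $\phi_hhg=f\phi_h$ for all $h\in\K$. A \emph{condition} consists of the following data.
\begin{itemize}
\item A finite set $X\subset V$, and a partial automorphism $g$ from a subset of $X$ to a subset of $Y=\K^{-1}(X)$.
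\item Maps $\phi_h:D_h\to V$, locally constant in $h$, with $\dom g\cup h(\ran g)\subset D_h\subset X$.
\item A hypergraph on $N=X'\cup Y$ and a set $S_N\subset N$. Here $X'=\{x':x\in X\}$ is a copy of $X$, disjoint from $Y$ except that $x'=g(x)$ for $x\in\dom g$. The hypergraph induces the original ones on $X'$ and $Y$.
\end{itemize}
Thus $N$ prescribes how the future values of $g$ will relate to $Y$. Put $N_h=D_h'\cup h^{-1}(D_h)$, so that $N_h\cap X'=D_h'$ and $N_h\cap Y=h^{-1}(D_h)$. For every $h\in\K$ we require:
\begin{enumerate}[label=(\roman*)]
\item\label{i:orb} for $u,v\in D_h$ and $n\ge0$, we have $\phi_h(v)=f^n\phi_h(u)$ if and only if $(hg)^n(u)$ is defined and equals $v$;
\item\label{i:emb} the map $\theta_h:N_h\to V$ given by $\theta_h(u')=f\phi_h(u)$ and $\theta_h(h^{-1}u)=\phi_h(u)$ is an embedding of hypergraphs, and $\theta_h^{-1}(S)=S_N\cap N_h$;
\item\label{i:reg} for $x\in X\setminus D_h$, every triple of $N$ containing $x'$ and $h^{-1}(x)$ is $S_N$-regular.
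\end{enumerate}
Note that \ref{i:orb} already makes $\theta_h$ well defined and injective. A condition is \emph{full} if $D_h=X$ for all $h$. We start with the empty condition.

\smallskip
\emph{Making a condition full.} Let $x\in X\setminus D_h$ and $y=h^{-1}(x)$. Then $x'$ and $y$ are distinct points outside $N_h$. Put $R=\phi_h(D_h)$ and $A=\theta_h(N_h)=R\cup fR$. Let $\Gamma_0$ and $\Gamma_1$ be the $\theta_h$-images of the graphs realised over $N_h$ by $y$ and $x'$. By \ref{i:orb} we have $A\cap f^{-1}A=R$. On $R$ both $\Gamma_0$ and $f^{-1}\Gamma_1$ are the $\phi_h$-image of the graph realised by $x$ over $D_h$.

Apply the hypothesis to the graph $\Gamma_0\cup f^{-1}\Gamma_1$ over $A\cup f^{-1}A$, with $\varepsilon_0=1_{S_N}(y)$ and $\varepsilon_1=1_{S_N}(x')$, and put $\phi_h(x)=z$. Then \ref{i:orb} is preserved because the orbit of $z$ is new, and \ref{i:emb} is preserved by \ref{i:reg}. Repeat until $D_h=X$, letting the choices depend only on $\phi_h$ and $h^{-1}|_X$.

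\smallskip
\emph{Extending a full condition.} Partition $\K$ into cells according to $\phi_h$ and $h^{-1}|_X$. We use one of three operations, each adding at most one point $u_h$ to $D_h$. New objects are marked with $+$. By Lemma \ref{l:split} the choices are possible, and we can also arrange that $\K^{-1}(u_h)\cap Y=\emptyset$ for all $h$.
\begin{enumerate}[label=(\alph*)]
\item Given $x\in X\setminus\dom g$, choose $y$ realising over $Y$ the same graph as $x'$, such that $h(y)$ determines the cell. Put $g^+(x)=y$, $u_h=h(y)$ and $\phi_h^+(u_h)=f\phi_h(x)$.
\item Given $y\notin\ran g$ with $\K(y)\subset X$, choose $x$ realising over $X$ the graph that $y$ realises over $X'$, such that $h^{-1}(x)$ determines the cell. Put $g^+(x)=y$, $u_h=x$ and $\phi^+_h(x)=f^{-1}\phi_h(hy)$.
\item Given $z\in V$, keep $g^+=g$. For each cell on which $\ran\phi_h$ misses the orbit of $z$, choose $u$ such that $\phi_h\cup\{(u,z)\}$ is a partial automorphism and $k^{-1}(u)$ determines the cell of $k\in\K$. Make the sets $\K^{-1}(u)$ pairwise disjoint. For $h$ in that cell put $u_h=u$ and $\phi_h^+(u)=z$.
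\end{enumerate}
The map $g^+$ is a partial automorphism. So is each $\phi_h^+$, in (a) and (b) because $\theta_h$ is an embedding. By \ref{i:orb}, $\ran\phi_h$ meets each $f$-orbit in a segment, which corresponds to a maximal path of $hg$. Operations (a) and (b) prolong one path and its segment at the same end, and (c) starts a new one. Hence \ref{i:orb} is preserved.

Let $X^+$ be any finite set containing $X$ and all $u_h$. This determines $Y^+$ and the set $N^+\supset N$. By the choices in (a) and (b), the hypergraphs on $N$, $(X^+)'$ and $Y^+$ agree on their overlaps. On each $N_h^+$ pull back the hypergraph and the set $S$ along $\theta_h^+$. The result agrees with $N$ because $N_h^+\cap N=N_h$, and with $(X^+)'$ and $Y^+$ because $\phi_h^+$ is a partial automorphism.

The points of $N_h^+\setminus N$ are $u_h'$ in (a), $h^{-1}(u_h)$ in (b), and both of these in (c). If $N_h^+$ and $N_k^+$ share such a point, then $h$ and $k$ lie in the same cell, and $\theta_h^+=\theta_k^+$ on the intersection. Otherwise the intersection lies in $N$. So the pull-backs agree with each other. Put all remaining points outside $S_{N^+}$, and make all remaining triples $S_{N^+}$-regular. Then \ref{i:emb} holds.

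To check \ref{i:reg}, let $w\in X^+\setminus D_k^+$. It suffices to show that $\{w',k^{-1}w\}$ lies in none of the sets $N$, $(X^+)'$, $Y^+$, $N_h^+$. For the first three, note that $w'\notin N\cup Y^+$ and $k^{-1}w\notin(X^+)'$. Suppose that the pair lies in $N_h^+$. Then $w=u_h$, and $k^{-1}w=h^{-1}w$ since $k^{-1}(u_h)\notin Y$. In each of the three operations this gives $u_k=w$, contrary to $w\notin D_k^+$.

\smallskip
Alternate the two procedures so that every vertex enters $X$, $\dom g$ and $\ran g$, and is used as $z$ in (c). In the limit $g$ is an automorphism, and each $\phi_h$ is an embedding of $\HH$ with $\phi_hhg=f\phi_h$. The range of $\phi_h$ is a union of $f$-orbits and meets every orbit, so $\phi_h$ is onto.
\end{proof}

\subsection{Coding trees}

\begin{lemma}\label{l:measure}
There are an infinite set $V_0\subset V$ and a random $h\in\aut(\HH)$ with the following properties.
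\begin{enumerate}[label=(\alph*)]
\item For every infinite $V_1\subset V_0$, almost surely $h$ fixes infinitely many points of $V_1$.
\item For every partial map $\rho$ with infinite domain, almost surely $\rho\not\subset h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Enumerate $V$ and build $h$ by back-and-forth, choosing between two admissible values by a fair coin at each step. At step $3m$ the first vertex outside the domain receives an image. At step $3m+1$ the first vertex outside the range receives a preimage. At step $3m+2$ let $B$ be the finite set of vertices that could have been used so far. Fix distinct $x_m,y_m$ realising the empty graph over $B$, and send $x_m$ to $x_m$ or to $y_m$.

Then (a) holds for $V_0=\{x_m:m\in\omega\}$, by independence. For (b), call a step a \emph{trial} if it assigns an image to a point of $\dom\rho$ or a preimage to a point of $\ran\rho$. At most one outcome of a trial is compatible with $\rho\subset h$, and if $\rho\subset h$ then there are infinitely many trials.
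\end{proof}

\begin{proof}[Proof of Theorem \ref{t:hyper}]
Let $\sigma(n,j)=(n,j+1)$ on $\omega\times\Z$, and put $O_n=\{n\}\times\Z$ and $v_n=(n,0)$. A \emph{task} is a tuple $(A,\Gamma,\varepsilon_0,\varepsilon_1)$ as in Proposition \ref{p:catch}, with $A\subset\omega\times\Z$. List all tasks as $\tau_0,\tau_1,\dots$, with repetitions if necessary, so that the set $A$ of $\tau_m$ lies in $O_0\cup\dots\cup O_m$. Enumerate $\omega^{<\omega}$ as $t_1,t_2,\dots$, with each sequence after its proper initial segments. For $n\ge1$ write
\[\tau_{|t_n|}=(A_n,\Gamma_n,\varepsilon_0^n,\varepsilon_1^n),\qquad F_n=\{\sigma^iv_n: i\in\{0,1\},\ \varepsilon_i^n=1\}.\]
Since $|t_n|<n$, we have $A_n\subset\bigcup_{m<n}O_m$. Given a tree $T$, put $R_n=\bigcup\{F_m:t_m\subsetneq t_n\}$ if $t_n\in T$, and $R_n=\emptyset$ otherwise. Put also $F_0=R_0=\emptyset$.

Define a $\sigma$-invariant hypergraph $\HH_T$ on $\omega\times\Z$ as follows.
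\begin{enumerate}[label=(E\arabic*)]
\item\label{e:one} For $n\ge1$ and distinct $a,b\in A_n$, the triple $\{a,b,v_n\}$ is an edge if and only if $\{a,b\}\in\Gamma_n$.
\item\label{e:two} For $n\ge0$, a triple $\{v_n,\sigma v_n,p\}$ that is not a translate of a triple in \ref{e:one} is an edge if and only if $1_{O_0\cup R_n}(p)+|F_n|$ is odd.
\end{enumerate}
Triples that are not translates of these are non-edges. In \ref{e:one} the point $v_n$ is the only vertex in the orbit of highest index. So the only listed triples that are translates of each other consist of three consecutive points of some $O_n$, and for them \ref{e:two} is consistent because $R_n\cap O_n=\emptyset$.

By \ref{e:one}, $\HH_T\cong\HH$. Back-and-forth with least witnesses gives an isomorphism depending continuously on $T$. Let $f_T$ be the image of $\sigma$ under it. From now on we identify $(\HH,f_T)$ with $(\HH_T,\sigma)$.

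\smallskip
\emph{Case 1: $T$ has an infinite branch $\beta$.} Let $S=O_0\cup\bigcup\{F_m:t_m\subset\beta\}$. Given a task $\tau_m$, take $n$ with $t_n=\beta|m$. Then $S\cap O_n=F_n$ and $S\cap A_n=(O_0\cup R_n)\cap A_n$. Rule \ref{e:two} applies to $\{v_n,\sigma v_n,a\}$ for all $a\in A_n$ and makes this triple $S$-regular. So $z=v_n$ fulfils the task, and the class of $\sigma$ is a compact catcher by Proposition \ref{p:catch}.

\smallskip
\emph{Case 2: $T$ has no infinite branch.} Let $\lk(x,y)$ be the set of vertices forming an edge with $x$ and $y$. We claim that if the vertices $z_i$ are distinct and $\lk(z_i,\sigma z_i)$ converges pointwise to $\Lambda$, then $\Lambda$ or its complement differs from $O_0$ by a finite set.

Write $z_i=\sigma^{j_i}v_{n_i}$. Passing to a subsequence, we may assume that $|F_{n_i}|$ is constant and that $\sigma^{j_i}R_{n_i}$ converges to a set $R$. For a fixed $p$, only finitely many triples $\{z,\sigma z,p\}$ are translates of triples in \ref{e:one}, because $p$ must play the role of $v_n$. So by \ref{e:two}, $\Lambda$ is $O_0\cup R$ or its complement. The set $R$ meets each $O_m$ in at most two points, and the $t_m$ with $R\cap O_m\ne\emptyset$ are pairwise comparable elements of $T$. Hence $R$ is finite, proving the claim.

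Note also that the edges inside $O_0$ are exactly the triples containing two consecutive points. Thus two points of $O_0$ are consecutive if and only if they form an edge with every other point of $O_0$. So the hypergraph induced on $O_0$ has only countably many automorphisms.

Let $h$ be as in Lemma \ref{l:measure}, and fix $g\in\aut(\HH)$. We show that almost surely $hg$ is not conjugate to $\sigma$. Choose an infinite $V_1\subset V_0$ along which $\lk(x,gx)$ converges to a set $\Lambda$. Suppose that $h$ fixes infinitely many $x\in V_1$ and that $\phi hg=\sigma\phi$ for an automorphism $\phi$. For these $x$ we have
\[\phi h(\lk(x,gx))=\lk(\phi x,\sigma\phi x).\]
By the claim, $W=(\phi h)^{-1}(O_0)$ differs from $\Lambda$ or from its complement by a finite set. So $W$ belongs to a countable family that does not depend on $h$. The set $hW=\phi^{-1}(O_0)$ is $hg$-invariant, which gives $hW=g^{-1}W$. Since $W\cong O_0$, there are only countably many isomorphisms from $W$ to $g^{-1}W$. Hence $h$ extends one of countably many fixed infinite partial maps, and by Lemma \ref{l:measure} this has probability $0$.
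\end{proof}

\section{A common construction of non-Haar null conjugacy classes}\label{s:swir}

Let $M$ be a countable ultrahomogeneous relational structure and $G=\aut(M)$. We write $AB$ for $A\cup B$. The following notion is due to Li \cite{Li}, who removed symmetry from the axioms of Tent and Ziegler \cite{TZ}.

\begin{definition}
A \emph{stationary weak independence relation} is a $G$-invariant relation $A\ind_BC$ between finite subsets of $M$ that satisfies the following axioms and their mirror images, obtained by exchanging the two sides of $\ind$.
\begin{itemize}
\item \emph{Monotonicity and transitivity:} $A\ind_BCD$ if and only if $A\ind_BC$ and $A\ind_{BC}D$.
\item \emph{Existence and stationarity:} in each $G_{(B)}$-orbit of tuples, the tuples $a$ with $a\ind_BC$ form exactly one $G_{(BC)}$-orbit.
\end{itemize}
\end{definition}

The axioms allow us to add elements of the base $B$ to either side. Examples include $(\Q,<)$, the random partial order, and all limits of free amalgamation classes, such as the random graph and the Henson graphs (see \cite{Li,TZ,CKT}).

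\begin{theorem}\label{t:swir}
If $M$ has a stationary weak independence relation, then some conjugacy class of $\aut(M)$ is a compact catcher.
\end{theorem}

A \emph{position} is a pair $P=(S,p)$, where $S\subset M$ is finite and $p$ is a partial automorphism with domain and range in $S$. For $u\in G$ put $uP=(uS,upu^{-1})$. Unions of positions are taken coordinatewise. A \emph{move} $(S,p)\to(T,q)$, where $S\subset T$ and $p\subset q$, is of one of three kinds:
\begin{itemize}
\item \emph{neutral:} $q=p$;
\item \emph{forward:} $\dom q\subset S$, $T=S\cup\ran q$ and $\ran q\ind_{\ran p}S$;
\item \emph{backward:} $\ran q\subset S$, $T=S\cup\dom q$ and $S\ind_{\dom p}\dom q$.
\end{itemize}
We write $P\le Q$ if finitely many moves lead from $P$ to $Q$.

\begin{lemma}\label{l:moves}
Let $P=(S,p)\le Q$, and let $P\to R$ be a move. There is $u\in G_{(S)}$ such that $Q\to Q\cup uR$ is a move of the same kind and $uR\le Q\cup uR$.
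\end{lemma}

\begin{proof}
We show that if $P\to Q$ is a single move, then we can also make $uR\to Q\cup uR$ a move of the same kind as $P\to Q$. The lemma then follows by induction. This statement is symmetric in $Q$ and $R$, and is trivial for two neutral moves. Up to mirror images three cases remain. Let $Q=(T,q)$, and let $r$ be the map of $R$.

\emph{$Q$ neutral, $R$ forward.} Choose $u\in G_{(S)}$ with $u(\ran r)\ind_ST$. By transitivity $u(\ran r)\ind_{\ran p}T$, as required.

\emph{Both forward.} Extend $q$ and $r$ by forward moves to maps $q^*$ and $r^*$ with domain $\dom q\cup\dom r$. By transitivity $\ran q^*\ind_{\ran p}S$ and $\ran r^*\ind_{\ran p}S$. By stationarity $q^*=ur^*$ for some $u\in G_{(S)}$.

\emph{$Q$ backward, $R$ forward.} Extend $q$ by a forward move to a map $w$ with domain $\dom q\cup\dom r$, and put $Y=w(\dom r)$. Applying $w$ to $\dom r\ind_{\dom p}\dom q$ gives $Y\ind_{\ran p}\ran q$. Together with $Y\ind_{\ran q}T$ this gives $Y\ind_{\ran p}T$. By stationarity, after replacing $R$ by some $uR$, we have $r\subset w$. Monotonicity gives $Y\ind_S\dom q$ and $S\ind_{\dom r}\dom q$. Hence $SY\ind_{\dom r}\dom q$, so $R\to Q\cup R$ is a backward move.
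\end{proof}

Consider a sequence $P_0\le P_1\le\cdots$ with $P_n=(S_n,p_n)$ and $S_0=\emptyset$. We say that $Q\ge P_n$ is \emph{absorbed} if $uQ\le P_m$ for some $m\ge n$ and $u\in G_{(S_n)}$. The sequence is \emph{rich} if its \emph{limit} $\bigcup_np_n$ belongs to $G$ and every neutral move from every $P_n$ is absorbed. The next proof is the usual uniqueness argument for Fra\"iss\'e sequences (see \cite{Kubis}).

\begin{lemma}\label{l:rich}
The limits of any two rich sequences are conjugate.
\end{lemma}

\begin{proof}
A rich sequence also absorbs every forward or backward move $P_n\to R$. Indeed, take $m$ with $S_n\subset\dom p_m\cap\ran p_m$. In Lemma \ref{l:moves} we then have $P_m\cup uR=P_m$. By induction on the number of moves, every $Q\ge P_n$ is absorbed: once all moves but the last are absorbed in $P_m$, Lemma \ref{l:moves} turns the last one into a single move from $P_m$.

Let $(P_n)$ and $(P_n')$ be rich, and suppose that $uP_n\le P'_m$, as holds for $n=0$. Absorbing $u^{-1}P'_m$ gives $n'>n$ and $u'\in G$, equal to $u$ on $S_n$, with $P'_m\le u'P_{n'}$. Exchange the roles of the two sequences and repeat. The automorphisms obtained converge, together with their inverses, and their limit is the required conjugacy.
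\end{proof}

\begin{proof}[Proof of Theorem \ref{t:swir}]
By Lemma \ref{l:rich} it suffices to find, for each non-empty compact $\K$, some $g$ such that every $hg$ $(h\in\K)$ is the limit of a rich sequence. We construct increasing finite sets $S$ and partial automorphisms $g$ with $\dom g\cup\K(\ran g)\subset S$, starting from the empty ones. At each stage there are only finitely many positions $(S,hg)$. We interleave three kinds of steps.

To put $x$ into $\dom g$, add $x$ to $S$, choose an admissible value $y=g(x)$ with $y\ind_{\ran g}\K^{-1}(S)$, and add $\K(y)$ to $S$. For each $h$ this is a forward move between two neutral ones.

To put $y$ into $\ran g$, add $\K(y)$ to $S$, choose an admissible value $x=g^{-1}(y)$ with $S\ind_{\dom g}x$, and add $x$ to $S$. For each $h$ this is a neutral move followed by a backward one.

To absorb a neutral move $P\to R$ from an earlier position, apply Lemma \ref{l:moves} to each current position $Q\ge P$, and add the underlying sets of the resulting positions $uR$ to $S$.

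There are countably many requirements, so all of them can be met.
\end{proof}

\end{document}
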